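# Quasi-stationary states that outlive log N at the long range threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lifetime of quasi-stationary states (QSS) of the α-HMF model at the threshold $\alpha=1$, where simulations by Turchi, Fanelli and Leoncini indicated $\tau(N)\sim\log N$. We prove that QSS exist at the threshold and can last longer than this. Smooth homogeneous states that satisfy a linear stability condition survive until time $(\log N)^{1+\delta}$, for every $\delta<1/25$. Without any stability condition they survive until time $c\log N$, with $c$ explicit. We also construct states that stay locally magnetized above the critical energy for a power of $N$.

**Keywords:** Long range systems, Quasi-stationary states, Phase mixing.

## 1. Introduction

The way a large Hamiltonian system approaches equilibrium depends on the range of its interactions. When the range is long, the system may stay out of equilibrium for a time that diverges with its size $N$. These regimes are the quasi-stationary states (Campa et al., 2009). Their standard testing grounds are the Hamiltonian Mean Field model (Antoni and Ruffo, 1995) and its lattice version, the α-HMF model (Anteneodo and Tsallis, 1998). The latter has rotors $z_j=(q_j,p_j)$ on a ring $\mathbb Z_N$, with $N$ even and distance $\|j-k\|$, and Hamiltonian

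$$\mathcal H=\sum_j\frac{p_j^2}{2}+\frac12\sum_{j\ne k}J_{jk}\big(1-\cos(q_j-q_k)\big),\qquad J_{jk}=\frac{1}{\tilde N\|j-k\|^{\alpha}} .$$

We set $J_{jj}=0$, and $\tilde N$ is fixed by $\sum_kJ_{jk}=1$. In terms of the local magnetization $M_j$, the equations of motion are

$$\dot q_j=p_j,\qquad \dot p_j=F_j=\operatorname{Im}(e^{-iq_j}M_j),\qquad M_j=\sum_kJ_{jk}e^{iq_k}.$$

For mean field interactions, Caglioti and Rousset (2007) proved that stable homogeneous states persist for times of order $N^{1/8}$. Duerinckx and Saint-Raymond (2019) derived the collisional correction near equilibrium, on times that are a small power of $N$. Unstable states of the HMF model are observed to decay in a time of order $\log N$ (Jain et al., 2007). For $0<\alpha<1$, Bachelard et al. (2011) obtained the Vlasov equation and its dispersion relation. Bachelard and Kastner (2013) measured power law lifetimes, and Rocha Filho and Bachelard (2019) gave a formal kinetic theory for them.

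At $\alpha=1$, Turchi et al. (2010) simulated a magnetized state above the mean field critical energy $3/4$ and found a lifetime of order $\log N$. We know of no rigorous lifetime bound at this exponent. Here $\tilde N=2\log N+O(1)$, so a single neighbor exerts a force of order $1/\log N$. The usual Gronwall comparison with the Vlasov equation therefore stops at times of order $\log\log N$. Moreover, every dyadic range of distances carries the same weight, so there is no single mean field to control.

Our proofs begin with a second law for intervals of the chain. It combines the identity behind Jarzynski's equality (1997), and its version with feedback (Sagawa and Ueda, 2010), with multipole expansions (Greengard and Rokhlin, 1987) and metric entropy (Kolmogorov and Tikhomirov, 1959). We then use it in the spirit of the relative entropy method (Yau, 1991). Two other known ideas enter: smoothing by time averages (Kato, 1966), and the vanishing of two-body collision effects in one dimension (Bouchet and Dauxois, 2005).

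## 2. What can be proved at α = 1

From now on $\alpha=1$, $\varepsilon=1/\tilde N$, and $N$ is large. Constants, including those implied by $\lesssim$, do not depend on $N$.

Let $f=e^{-g}$ be a probability density on $\mathbb R$ with $g=p^2/2\theta+g_0$, where $\theta>0$ and $g_0$ is bounded together with all its derivatives. With $\hat f(t)=\int e^{ipt}f\,dp$, put

$$\chi(\mu)=\frac12\sup_{\omega\in\mathbb R}\Big|\int_0^\infty t\hat f(t)e^{-(\mu+i\omega)t}dt\Big|,\qquad \gamma(s)=\inf\{\mu\ge0:s\chi(\mu)<1\},$$

$$c_f=\inf_{0<s\le1}\frac{s}{2\gamma(s)}\in(0,\infty].$$

The function $\chi$ is continuous and nonincreasing. When $\hat f\ge0$, the condition $\chi(0)<1$ is the usual linear stability criterion, and $\gamma(s)$ is the growth rate of a mode with coupling $s$. For example, a mixture of two centered Gaussians with weights $\pi_a$ and variances $\theta_a$ has $\chi(0)=\sum_a\pi_a/2\theta_a$. The constant $c_f$ reflects the fact that a mode of wavelength $N^s$ has coupling $s$ and initial amplitude $N^{-s/2}$.

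**Theorem 1.** *Let the $z_j(0)$ be independent with density $f(p)/2\pi$. Assume one of the following:*

*(a) $\chi(0)<1$ and $T=(\log N)^{1+\delta}$, with $0<\delta<1/25$;*

*(b) $T=c\log N$, with $0<c<c_f$.*

*Then, with probability at least $1-1/N$, for all $t\le T$ and all $\Phi$ with $|\Phi|,|\nabla\Phi|\le1$,*

$$\max_j|M_j(t)|\lesssim\frac{\log\log N}{\log N},\qquad \Big|\frac1N\sum_j\Phi(z_j(t))-\int\Phi f\,\frac{dq\,dp}{2\pi}\Big|\lesssim(\log N)^{-9/10}.$$

For magnetized states, fix temperatures with $1/\theta_1+1/\theta_2>4$. Let $m$ be the positive solution of $m=\frac12\sum_a(I_1/I_0)(m/\theta_a)$, where $I_0,I_1$ are the modified Bessel functions.

**Theorem 2.** *Let $L\ge(\log N)^6$, with $4L$ dividing $N$. Cut the ring into layers of $L$ sites, with temperatures $\theta$ alternating between $\theta_1$ and $\theta_2$. Let the $z_j(0)$ be independent, with density proportional to $e^{-(p^2/2-m\cos q)/\theta}$. Then, with probability tending to one,*

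$$\sup_{t\le L^{1/6}}\ \frac1N\sum_j\big(|M_j(t)|-m\big)^2\lesssim\frac{\log L}{\log N}.$$

The energy per site is at least $(\theta_1+\theta_2)/4-o(1)$, which exceeds $3/4$ for $\theta_1=1/5$, $\theta_2=4$. For $L\approx N^a$ with $a$ small, the state stays locally magnetized until time $N^{a/6}$. For $L\approx e^{\sqrt{\log N}}$, the deviation tends to zero during a time longer than any power of $\log N$.

### 2.1 A local second law

For an interval $I$ of at most $N/4$ sites, write $\hat I=I\cup(I+N/2)$. Adding the antipodal interval removes the kink of the periodic distance. The first lemma says that the rest of the chain can drive $\hat I$ in only a few ways.

**Lemma 1.** *Let $S\ge\log N$. There is a family of at most $\exp(CS^5\log 2|I|)$ volume preserving maps $\mathcal T$ of the phase space of $\hat I$ with the following property. Whenever $\max_j|p_j(0)|\le S$ and $0\le t\le S$, one of these maps satisfies*

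$$\max_{j\in\hat I}\big|z_j(t)-(\mathcal Tz_{\hat I}(0))_j\big|\le e^{-S}.$$

*Proof.* Since $|F_j|\le1$, the momenta are at most $2S$ on $[0,S]$. For complex angles with $|\operatorname{Im}q_k|\le1$, the forces are at most $4$. Hence the solution extends holomorphically to each disc $|t-t_0|\le1/4S$, $t_0\in[0,S]$, with $|\operatorname{Im}q_k|\le1$.

The rest of the chain acts on $\hat I$ through $E_j(t)=\sum_{k\notin\hat I}J_{jk}e^{iq_k(t)}$. Cut $\hat I$ into $O(\log2|I|)$ intervals, each lying within distance $a$ of one of its sites $c$, with $4a\le\operatorname{dist}(c,\mathbb Z_N\setminus\hat I)$. Single sites are allowed. On such an interval $\|j-k\|=\|c-k\|\pm(j-c)$ for every $k\notin\hat I$. So $E$ is holomorphic and bounded by $2e$ for $|j-c|\le2a$, $|t-t_0|\le1/4S$.

On each time interval of length $1/8S$, expand $E$ in powers of $(j-c)/a$ and $8S(t-t_0)$. The coefficients are $O(2^{-n-n'})$. Truncate at degree $C_1S$ in each variable, and round the coefficients to multiples of $e^{-C_1S}$. The error is $O(2^{-C_1S})$. There are $O(S^4\log2|I|)$ coefficients, each with $e^{O(S)}$ possible values.

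Each rounded field defines a time dependent Hamiltonian flow on $\hat I$. Take for $\mathcal T$ the maps of these flows at the times in $e^{-2S}\mathbb Z\cap[0,S]$. The true vector field has a bounded Lipschitz constant in the maximum norm, so Gronwall's lemma gives the claim for $C_1$ large. ∎

**Lemma 2.** *Let $z_{\hat I}(0)$ have density $e^{-G}$, and let $\mathcal W$ be a finite set of real functions of $z_{\hat I}$. Suppose that $G$ and each $W\in\mathcal W$ are $K$-Lipschitz in the maximum norm on $\{\max|p_j|\le3S\}$. Outside an event of probability $e^{-S^2}$, if $\max_j|p_j(0)|\le S$, then for all $t\le S$ and $W\in\mathcal W$,*

$$W(z(t))\le G(z(t))-G(z(0))+\log\mathbb Ee^{W}+\log|\mathcal W|+CS^5\log2|I|+2Ke^{-S}.\tag{1}$$

Here and below, $\mathbb E$ is the average over the initial law.

*Proof.* Volume preservation gives $\mathbb E\exp[W(\mathcal Tz)-G(\mathcal Tz)+G(z)]=\mathbb Ee^W$. Apply Markov's inequality and a union bound over $\mathcal T$ and $W$, then use Lemma 1. ∎

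### 2.2 Magnetization above the transition

We now prove Theorem 2. Put

$$\psi(x)=\tfrac12\sum_a\theta_a\log I_0(x/\theta_a),\qquad \mathcal F(x)=x^2/2-\psi(x).$$

The product formula for $I_0$ gives $I_1(x)/I_0(x)=2x\sum_n(x^2+\lambda_n^2)^{-1}$, where the $\lambda_n$ are the positive zeros of the Bessel function $J_0$. Thus $\psi'(x)/x$ has a negative derivative for $x>0$. It exceeds $1$ near $x=0$ and is below $1$ at $x=1$. So $m$ exists and is unique, $\mathcal F''(m)>0$, and $\mathcal F(x)-\mathcal F(m)\gtrsim(x-m)^2$ on $[0,1]$.

Let $\mathcal K$ be the kinetic energy and $U=\sum_{j,k}J_{jk}\cos(q_j-q_k)$, so that $\mathcal K-U/2$ is conserved. Young's inequality (1913) states that $\sum_{r\le n}\cos(rx)/r\ge-1$. It places the spectrum of $J$ in $[-3\varepsilon,1]$, and the constants have eigenvalue $1$. Therefore

$$U\ge\sum_j|M_j|^2-4\varepsilon N,\qquad U\ge\frac1N\Big|\sum_je^{iq_j}\Big|^2-3\varepsilon N.\tag{2}$$

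Apply Lemma 2 to each pair of antipodal layers, with $S=L^{1/6}$ and

$$W=\theta^{-1}\sum_{j\in\hat I}\operatorname{Re}\big[(\bar b_j-m)e^{iq_j}\big].$$

Here $b_j$ is constant on each layer and ranges over a $1/N$-net of the unit disc. All these inequalities hold together with probability tending to one.

Over two adjacent layers, $M_j(t)$ varies by $O(\varepsilon\log L)$. At time $t$ we can thus choose $b_j=M_j(t)+O(\varepsilon\log L)$, constant on each period of $2L$ sites. Multiplying (1) by $\theta$ and summing over the layers gives

$$\mathcal K(0)-\mathcal K(t)+U(t)-m\sum_j\cos q_j(0)\le\sum_j\big[\psi(|M_j(t)|)-\psi(m)\big]+CN\varepsilon\log L .$$

By energy conservation, the first three terms equal $(U(0)+U(t))/2$. By Chebyshev's inequality, $\sum_j\cos q_j(0)=Nm+O(N\varepsilon)$ with probability tending to one. Using the first bound in (2) at time $t$ and the second at time $0$, we get

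$$\frac1N\sum_j\mathcal F(|M_j(t)|)\le\mathcal F(m)+C\varepsilon\log L.$$

This proves Theorem 2. ∎

### 2.3 QSS lifetime

The rest of the paper proves Theorem 1. We split the field into near, intermediate and far parts. While the far field is tiny, the second law and phase mixing keep every part of the chain close to $f$. This in turn slows the growth of perturbations, and concentration of measure then keeps the far field tiny.

In case (b) take $\delta=1/50$, so that $\varepsilon^{-1}\lesssim T\lesssim\varepsilon^{-1-\delta}$ in both cases. Set

$$\Lambda=\log(1/\varepsilon),\qquad\varphi=\varepsilon\Lambda,\qquad h=\varepsilon^{9/5},\qquad S=\varepsilon^{-2},$$

$$\kappa=\varepsilon^{(1-3\delta)/2}\Lambda,\qquad R_*=e^{\kappa/\varepsilon},\qquad\ell_0=\lceil\varepsilon^{-200}\rceil,\qquad\ell=\ell_0^2 .$$

Cut the ring into *blocks* $B$ of between $\ell$ and $2\ell$ sites. Cut each block into *cells* of between $\ell_0$ and $2\ell_0$ sites. The average over $j\in B$ is written $\langle\cdot\rangle_B$.

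Write $M_j=M_j^{\rm near}+M_j^{\rm mid}+M_j^{\rm far}$, according as $\|j-k\|$ lies in $[1,\ell]$, in $(\ell,R_*]$ or beyond $R_*$. The first two parts have total coupling $O(\varphi)$ and $O(\kappa)$. Put $M^{\rm ext}=M^{\rm mid}+M^{\rm far}$, and split $F_j$ in the same way.

With the weight $\rho_x(j)=\ell^{-1}(1-\|j-x\|/8\ell)_+$, define

$$H(t)=\max_x\Big|\sum_j\rho_x(j)\big[g(p_j(t))-g(p_j(0))\big]\Big|,\qquad Z(t)=\max_{j,\ t'\le t}|M_j^{\rm far}(t')|.$$

For a function $\Phi$ of at most three rotors, write $|p|=\sum_a|p_a|$ and

$$\|\Phi\|_2^2=\int\sup_q|\Phi|^2e^{-|p|}dp,\qquad\|\Phi\|_\infty=\sup\frac{|\Phi|}{1+|p|},$$

$$\mathcal N(\Phi)=h^{1/2}\|\Phi\|_2+h\|\Phi\|_\infty+\varepsilon^{20}\|\nabla\Phi\|_\infty .$$

**Lemma 3.** *There is an event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le e^{-S^2/C}$ on which $\max_j|p_j(0)|\le S$ and the following holds whenever $t\le T$ and $H(t)\le h$. For every block $B$, all distinct offsets $|r_a|\le2\ell$ with $a\le n\le3$, and all functions $\Phi_j$ that depend on $j$ only through its cell,*

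$$\big|\big\langle\Phi_j(z_{j+r_1}(t),\dots,z_{j+r_n}(t))-\mathbb E\Phi_j\big\rangle_B\big|\lesssim\max_j\mathcal N(\Phi_j).\tag{3}$$

Since (3) holds for all $\Phi_j$ at once, the test functions may depend on the trajectory.

*Proof.* We may take $\Phi_j$ real with $\mathcal N(\Phi_j)\le1$. Then $h\Phi_j$ lies in the class

$$\{W:\ \|W\|_\infty\le1,\ \|W\|_2^2\le h,\ \|\nabla W\|_\infty\le\varepsilon^{-20}\}.$$

Since $f$ has Gaussian tails, every $W$ in this class satisfies

$$\log\mathbb Ee^W\le\mathbb EW+\tfrac12\mathbb E\,W^2e^{|W|}\le\mathbb EW+Ch.$$

Choose inside the class an $\varepsilon^3$-net for the uniform norm on $\{|p_a|\le3S\}$. Rounding the values on a grid of mesh $\varepsilon^{26}$ shows that $\exp(\varepsilon^{-163})$ elements suffice.

Let $I$ be the block $B$ extended by $2\ell$ on both sides. Apply Lemma 2 on $I$ to all the sums $\frac17\sum_{j\in B}W_j(z_{j+r_1},\dots,z_{j+r_n})$, with one element of the net per cell. Apply it also to $W=0$ on every interval of at most $16\ell$ sites. Let $\mathcal E$ be the event on which $\max_j|p_j(0)|\le S$ and all these inequalities hold. Its probability is as claimed. Since $\log|\mathcal W|\lesssim\ell_0\varepsilon^{-163}$, the last three terms of (1) add up to at most $\varepsilon^3\ell$.

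Put $G_I=\sum_{j\in\hat I}[g(p_j(t))-g(p_j(0))]$. The choice $W=0$ gives $G_{I'}\ge-\varepsilon^3\ell$ for all intervals $I'$ of at most $16\ell$ sites. If $x$ is a central site of $I$, then

$$2H(t)\ge\frac1{8\ell^2}\sum_{r=0}^{8\ell-1}G_{[x-r,x+r]}\ge\frac{G_I}{2\ell}-2\varepsilon^3,$$

because $[x-r,x+r]\supset I$ for $r\ge4\ell$. Hence $G_I\lesssim\ell h$.

Each term of $\sum_jW_j$ shares a rotor with at most six others. The terms therefore split into seven classes of independent variables, and Hölder's inequality gives

$$\log\mathbb E\,e^{\frac17\sum_jW_j}\le\frac17\sum_j(\mathbb EW_j+Ch).$$

Now (1) yields $\langle W_j-\mathbb EW_j\rangle_B\lesssim h$. Passing from the net to $\pm h\Phi_j$ costs $O(\varepsilon^3)$, which proves (3). ∎

We now work on $\mathcal E$. Call $[0,t_1]\subset[0,T]$ *controlled* if $H\le h$ and $Z\le2\varepsilon^{10}$ on it. For $u=1$ or $u=g'$, define

$$a_B^u=\frac1{|B|}\sum_{\text{cells }\mathcal C\subset B}\Big|\sum_{j\in\mathcal C}u(p_j)e^{iq_j}\Big|.$$

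By (3), $a_B^u\lesssim h^{1/2}$ on a controlled interval.

The intermediate and far kernels have total variation $O(\varepsilon/\ell)$. Freezing either index on its cell thus changes the corresponding fields by $O(\varepsilon/\ell_0)$. Consequently, for $j\in B$,

$$|M_j^{\rm mid}|\le\sum_{B'}\lambda_{BB'}a^1_{B'}+O(\varepsilon^{200}),\qquad\sum_{B'}\lambda_{BB'}\lesssim\kappa,\tag{4}$$

where $\lambda_{BB'}$ is $|B'|$ times the largest intermediate coupling between $B$ and $B'$. On a controlled interval it follows that

$$|M_j^{\rm ext}|\lesssim\kappa h^{1/2}\le\varepsilon,\qquad|M_j|\lesssim\varphi.\tag{5}$$

Say that $\Phi$ has *charge* $n$ if rotating all angles by $\vartheta$ multiplies it by $e^{in\vartheta}$. A function of nonzero charge has mean zero. Let $\Phi_j$ be functions of $(z_j,z_{j+r})$ of charge one, depending on $j$ through its cell, with $|r|\le\ell$. Let $k$ be $j$ or $j+r$. Expanding $F_k^{\rm near}$, freezing $M^{\rm ext}_k$ on cells and using (3), we obtain

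$$|\langle F_k^{\rm near}\Phi_j\rangle_B|\lesssim\varphi\max_j\mathcal N(\Phi_j),\qquad
|\langle F_k^{\rm ext}\Phi_j\rangle_B|\lesssim\kappa h^{1/2}\max_j\big[\mathcal N(\Phi_j)+|\mathbb E\,e^{-iq_k}\Phi_j|\big].\tag{6}$$

### 2.4 Phase mixing

Rotors with different momenta dephase, so $a_B^u$ is much smaller on time average than $h^{1/2}$. Put $w=\varphi^{3/5}$ and $v=\varphi^{2/5}$. Then $\kappa\le v\le w^{1/2}$, $h\le vw$ and $wT\ge1$.

**Lemma 4.** *On a controlled interval, $\int_0^{t_1}(a_B^u)^2dt\lesssim whT$.*

*Proof.* By duality it is enough to show that

$$\mathcal I=\int_0^{t_1}\langle\psi_j(t)u(p_j)e^{iq_j}\rangle_B\,dt=O\big((whT)^{1/2}\big).$$

Here $\psi_j$ depends on $j$ through its cell, vanishes after $t_1$, and satisfies $|\psi_j|\le\psi$ for some $\psi$ with $\|\psi\|_{L^2}=1$. For a time dependent family, let $[\Phi]$ be the $L^2(dt)$ norm of $\max_j\mathcal N(\Phi_j(t))$.

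*First step.* Define

$$\Psi_j(t,p)=u(p)\int_t^{\infty}e^{(ip-w)(t'-t)}\psi_j(t')\,dt'.$$

Along the motion,

$$\frac{d}{dt}\big(e^{iq_j}\Psi_j\big)=e^{iq_j}\big(w\Psi_j-u\psi_j+F_j\partial_p\Psi_j\big).\tag{7}$$

Plancherel's theorem in $p$ bounds the $L^2(dt)$ norm of $\max_j\|\partial_p^n\Psi_j\|_2$ by $Cw^{-n-1/2}$. Young's convolution inequality bounds that of $\max_j\|\partial_p^n\Psi_j\|_\infty$ by $Cw^{-n-1}$. Hence

$$[\Psi]\lesssim h^{1/2}w^{-1/2},\qquad[\partial_p\Psi]\lesssim h^{1/2}w^{-3/2}\le1,\qquad\mathcal N(\Psi_j(0))\lesssim h^{1/2}.$$

Average (7) over $B$ and integrate in time. By (3), the term $w\Psi_j$ and the boundary term contribute $O((whT)^{1/2})$.

Next, $\mathbb E\,\partial_p\Psi_j=-\int f'\Psi_j\,dp$. This is bounded by the convolution of $\psi$ with the modulus of the Fourier transform of $f'u$, which is integrable. By (6), the force $F^{\rm ext}$ therefore contributes $O(\kappa(hT)^{1/2})$, which is small enough.

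*Second step.* The remaining term is a combination, with total weight $O(\varphi)$, of the integrals

$$\mathcal I'=\int_0^{t_1}\big\langle e^{i(n_1q_j+n_2q_{j+r})}\partial_p\Psi_j(t,p_j)\big\rangle_B\,dt,$$

where $0<|r|\le\ell$ and $(n_1,n_2)$ is $(0,1)$ or $(2,-1)$. Define

$$\Theta_j=e^{i(n_1q+n_2q')}\int_t^\infty e^{(in_1p+in_2p'-v)(t'-t)}\partial_p\Psi_j(t',p)\,dt'.$$

This function has charge one. Evaluated at $(z_j,z_{j+r})$, it satisfies

$$\frac{d\Theta_j}{dt}=v\Theta_j-e^{i(n_1q_j+n_2q_{j+r})}\partial_p\Psi_j+F_j\partial_p\Theta_j+F_{j+r}\partial_{p'}\Theta_j .$$

We now use Plancherel's theorem in $p'$. The $\|\cdot\|_2$ and $\|\cdot\|_\infty$ norms of $\Theta$ are of order $v^{-1/2}w^{-3/2}$ and $v^{-1}w^{-2}$ in $L^2(dt)$. Each momentum derivative costs at most $1/w$. With $A=h^{1/2}v^{-1/2}w^{-3/2}$, this gives

$$[\Theta]\lesssim A,\qquad[\partial_p\Theta]+[\partial_{p'}\Theta]\lesssim A/w,\qquad\mathcal N(\Theta_j(0))\lesssim v^{1/2}A.$$

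After an integration by parts in momentum, the means that appear in (6) are $O(\|\Theta_j\|_2)=O(h^{-1/2}\mathcal N(\Theta_j))$. Therefore

$$|\mathcal I'|\lesssim v^{1/2}A+T^{1/2}(v+\varphi/w+\kappa)A\lesssim T^{1/2}vA.$$

Finally, $\varphi vA=\varphi^{3/10}h^{1/2}=(wh)^{1/2}$. ∎

**Lemma 5.** *On $\mathcal E$, if $t_1\le T$ and $Z(t_1)\le2\varepsilon^{10}$, then $[0,t_1]$ is controlled.*

*Proof.* Since $H$ is continuous and $H(0)=0$, it suffices to show that $H\le h/2$ on any controlled interval. Write $\rho_j=\rho_x(j)$ and $g'_j=g'(p_j)$. We must integrate $\sum_j\rho_jg_j'F_j$ in time. Its near part equals

$$\frac12\sum_{\|j-k\|\le\ell}J_{jk}\big[\rho_j(g'_j-g'_k)+(\rho_j-\rho_k)g'_k\big]\sin(q_k-q_j).\tag{8}$$

*The first term of (8).* The function $\Gamma(p,p')=(g'(p)-g'(p'))/(p-p')$ is smooth and bounded, with bounded derivatives. With $\Gamma=\Gamma(p_j,p_k)$,

$$(g'_j-g'_k)\sin(q_k-q_j)=\frac d{dt}\big[\Gamma\cos(q_k-q_j)\big]-(F_j\partial_p\Gamma+F_k\partial_{p'}\Gamma)\cos(q_k-q_j).$$

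Freeze $\rho$ and $M^{\rm ext}$ on cells and expand the forces. Every resulting observable has mean zero. Indeed, $\Gamma\cos(q_k-q_j)$ averages to zero, the near terms are odd in the angles, and the external terms have charge $\pm1$. By (3) and (5), the contribution to $H$ is $O(\varphi h^{1/2}(1+\varphi T))$.

*The second term of (8).* The kernel $J_{jk}(\rho_j-\rho_k)$ is $O(\varepsilon/\ell^2)$ and involves $O(1)$ blocks. Freezing it on pairs of cells changes it by $O(\varepsilon\ell_0^{-1/2})$ in $\ell^1$ norm. To see this, discard the pairs with $\|j-k\|\le\ell_0^{3/2}$ or $|\|j-k\|-\ell|\le4\ell_0$. On the other pairs of cells its oscillation is $O(\varepsilon\ell^{-2}\ell_0^{-1/2})$.

This term is thus bounded by $C\varepsilon\sum a^1_Ba^{g'}_{B'}$, over $O(1)$ pairs of blocks, plus $O(\varepsilon^{99})$. By Lemma 4 it contributes $O(\varepsilon whT)$.

*The other forces.* By (4), Lemma 4 and the Cauchy–Schwarz inequality, $F^{\rm mid}$ contributes $O(\kappa whT)$. The far force contributes $O(\varepsilon^{10}ST)$. Altogether,

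$$\frac Hh\lesssim\varepsilon^{1/10-\delta}\Lambda^2+\varepsilon^{1/10-5\delta/2}\Lambda^{8/5}+\varepsilon^4 .$$

This tends to zero because $\delta<1/25$. ∎

### 2.5 Growth of perturbations

For $R_*\le R\le N$, let $J^R$ be the coupling restricted to distances at most $R$. Consider

$$\ddot\xi_j=-\operatorname{Re}(e^{-iq_j}M_j)\,\xi_j+\operatorname{Re}\Big(e^{-iq_j}\sum_kJ^R_{jk}e^{iq_k}\xi_k\Big)+\sigma_j .\tag{9}$$

For $R\ge N/2$ and $\sigma=0$, this is the linearized equation of motion.

Let $c'=2(\log N)^\delta$ in case (a), and fix $c'\in(c,c_f)$ in case (b). Put $s=\sum_kJ^R_{jk}$ and $\mu=s/2c'$. There is a fixed $\eta>0$ such that

$$s\chi(\mu)\le1-\eta,\qquad\varphi\mu^{-2}+s\varphi\mu^{-3}\lesssim1/\Lambda,\qquad e^{\mu T}\lesssim R^{(1-\eta)/2}.\tag{10}$$

In case (a), the first bound follows from $\chi(\mu)\le\chi(0)$. In case (b), the continuous function $s\chi(s/2c')$ is below $1$ on $[0,1]$, by the definition of $c_f$. The second bound follows from $s\ge2\kappa$ and $c'\lesssim\varepsilon^{-\delta}$, and it implies $\mu\ge\varepsilon^{1/2}$. The third follows from $s\log N\le\log R+O(1)$ and $T\le(1-\eta)c'\log N$.

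**Lemma 6.** *On a controlled interval, real solutions of (9) satisfy, in both the $\ell^2$ and the $\ell^\infty$ norm,*

$$\sup_te^{-\mu t}|\xi(t)|\le\varepsilon^{-C}\Big(|\xi(0)|+|\dot\xi(0)|+\sup_te^{-\mu t}|\sigma(t)|\Big).$$

*Proof.* Subtracting $\xi(0)+t\dot\xi(0)$, we may assume zero initial data. Let $D=\partial_t+\mu$, with zero initial data, so that $D^{-1}$ has norm at most $1/\mu$ on $L^2(0,t_1)$. Write $\|b\|$ for the norm of this space, and $\|x\|_B^2=\int_0^{t_1}\langle|x_j|^2\rangle_B\,dt$.

*One block.* We claim that

$$\|D^{-1}(e^{-iq}b)\|_B\lesssim\mu^{-1/2}\|b\|,\qquad\|\langle e^{iq}D^{-1}x\rangle_B\|\lesssim\mu^{-1/2}\|x\|_B,\tag{11}$$

$$\|\langle e^{iq}D^{-2}\operatorname{Re}(e^{-iq}b)\rangle_B\|\le\big(\chi(\mu)+C\varepsilon^{3/20}+C\varphi\mu^{-3}\big)\|b\|.\tag{12}$$

Set $\beta_0=b$ and

$$\beta_n(t,p)=\int_0^t\frac{(t-t')^{n-1}}{(n-1)!}e^{(ip-\mu)(t-t')}b(t')\,dt'.$$

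In $L^2(dt)$, the quantities $(\int|\beta_n|^2dp)^{1/2}$ and $\sup_p|\beta_n|$ are of order $\mu^{1/2-n}\|b\|$ and $\mu^{-n}\|b\|$. Also $\partial_p\beta_n=in\beta_{n+1}$. Applying (3) to $|\beta_n|^2$ and using $h\le\mu$, we get

$$\|\beta_n(t,p_j)\|_B\lesssim\mu^{1/2-n}\|b\|,\qquad n=1,2,3.$$

Along the motion, $D(e^{-iq}\beta_n)=e^{-iq}(\beta_{n-1}+inF\beta_{n+1})$. Hence

$$D^{-1}(e^{-iq}b)=e^{-iq}\beta_1-D^{-1}(iFe^{-iq}\beta_2),$$

$$D^{-2}(e^{-iq}b)=e^{-iq}\beta_2-D^{-1}\big[2iFe^{-iq}\beta_3+D^{-1}(iFe^{-iq}\beta_2)\big].$$

The first identity, with $|F|\lesssim\varphi\lesssim\mu^2$, gives the first bound in (11). The second bound is the adjoint of the same estimate with time reversed, whose proof is identical.

In the second identity, the bracket has norm $O(\varphi\mu^{-5/2}\|b\|)$. By (11) it contributes $O(\varphi\mu^{-3}\|b\|)$ to (12). The main term is $\frac12\langle\beta_2+e^{2iq}\bar\beta_2\rangle_B$. By (3), it differs from

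$$\frac12\int\beta_2f\,dp=\frac12\int_0^t(t-t')\hat f(t-t')e^{-\mu(t-t')}b(t')\,dt'$$

by $O(h^{1/2}\mu^{-3/2}\|b\|)=O(\varepsilon^{3/20}\|b\|)$ in $L^2$. This convolution has norm at most $\chi(\mu)$, which proves (12).

*All blocks.* Put $x_j=e^{-\mu t}\xi_j$ and

$$y_B=\langle e^{iq}x\rangle_B,\qquad\bar J_{BB'}=\frac1{|B|}\sum_{j\in B,\,k\in B'}J^R_{jk},\qquad b_B=\sum_{B'}\bar J_{BB'}y_{B'} .$$

For $j\in B$, equation (9) reads $D^2x_j=\operatorname{Re}(e^{-iq_j}b_B)+r_j$, where

$$\|r\|_B\le\sum_{B'}n_{BB'}\|x\|_{B'}+\|e^{-\mu t}\sigma\|_B .$$

The matrix $n$ accounts for the first term of (9) and for replacing $J^R$ by its average on $B\times B'$. By (5) and Schur's test, $n_{BB'}\lesssim\varphi$ for blocks within distance $4\ell$. For blocks that are $d$ blocks apart beyond this range, $n_{BB'}\lesssim\varepsilon/d^2$. The only exceptions are $O(1)$ blocks at the cutoff $R$, where $n_{BB'}\lesssim\varepsilon$. So the row and column sums of $n$ are $O(\varphi)$.

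Measure sequences indexed by blocks either in $\ell^\infty$ or in $\ell^2$ with weights $|B|$. In both spaces $\bar J$ has norm at most $s$. Let $X,Y,P,Q$ be the norms of the sequences $\|x\|_B$, $\|y_B\|$, $\|r\|_B$ and $\|e^{-\mu t}\sigma\|_B$. Then (10)–(12) give

$$P\lesssim\varphi X+Q,\qquad X\lesssim s\mu^{-3/2}Y+\mu^{-2}P,\qquad Y\le(1-\eta+o(1))Y+C\mu^{-3/2}P.$$

By (10), the first two inequalities give $P\lesssim s\varphi\mu^{-3/2}Y+Q$. The third then gives $Y\lesssim\mu^{-3/2}Q$, so $X\le\varepsilon^{-C}Q$.

Finally, $|x_j(t)|\lesssim\mu^{-3/2}\|D^2x_j\|$, and $D^2x$ is bounded through (9). Passing between block norms and site norms costs only powers of $\ell$ and $T$. ∎

We deduce that the far field barely depends on the initial data. Take a tangent vector of Euclidean norm one at time zero. Let $R_n=2^nR_*$, up to the first $R_n\ge N/2$, and let $\mu_n$ be the corresponding rates. Let $\xi^n$ solve (9) with $R=R_n$, $\sigma=0$ and these initial data. The last $\xi^n$ is the true variation of the angles.

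Lemma 6 gives $|\xi^n(t)|_{\ell^2}\le\varepsilon^{-C}e^{\mu_nt}$. The difference $\xi^{n+1}-\xi^n$ solves (9) with $R=R_{n+1}$ and zero data. By the Cauchy–Schwarz inequality, its source is at most $R_n^{-1/2}|\xi^n|_{\ell^2}$ at each site. Lemma 6 in $\ell^\infty$ and (10) then give

$$|\xi^{n+1}-\xi^n|_{\ell^\infty}\le\varepsilon^{-C}R_n^{-1/2}e^{\mu_{n+1}T}\lesssim\varepsilon^{-C}R_*^{-\eta/2}.$$

The variation of $M_j^{\rm far}$ is at most $R_*^{-1/2}|\xi^0|_{\ell^2}+\sum_n|\xi^{n+1}-\xi^n|_{\ell^\infty}$. There are $O(\log N)$ terms, and $R_*$ exceeds every power of $1/\varepsilon$. So on a controlled interval, the gradient with respect to the initial data satisfies

$$|\nabla M_j^{\rm far}(t)|\le\varepsilon^{20}.\tag{13}$$

### 2.6 The far field

Fix $j$ and $t\le T$, and consider the function of the initial data

$$u=M_j^{\rm far}(t)\,\min\big\{1,\,(2-\varepsilon^{-10}Z(t))_+\big\}.$$

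It has charge one, so $\mathbb Eu=0$. It is globally Lipschitz with constant $e^{CT}$. By Lemma 5 and (13), $|\nabla u|\lesssim\varepsilon^{20}$ almost everywhere on $\mathcal E$. Here we use that $|\nabla Z|$ is bounded by the gradients of the functions of which $Z$ is the maximum.

The density $f$ is a bounded perturbation of a Gaussian. The initial product law therefore satisfies a Poincaré inequality with a constant independent of $N$. Applying it to $|u|^{n/2}$ for $n\ge4$ gives

$$\|u\|_{L^n}^2\le\|u\|_{L^{n/2}}^2+Cn^2\|\nabla u\|_{L^n}^2 .$$

Since $\mathbb Eu=0$, iteration gives $\|u\|_{L^n}\lesssim n\|\nabla u\|_{L^n}$ when $n$ is a power of two. Choose such an $n$ in $[\log N,2\log N]$. Then

$$\|u\|_{L^n}\lesssim n\big(\varepsilon^{20}+e^{CT}\,\mathbb P(\mathcal E^c)^{1/n}\big)\lesssim\varepsilon^{19},$$

because $S^2/n\gg T$. Hence $\mathbb P(|u|>\varepsilon^{10}/2)\le\varepsilon^{\log N}$.

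Take a union bound over all sites and all times in $\varepsilon^{13}\mathbb Z\cap[0,T]$. With probability at least $1-1/N$, the event $\mathcal E$ holds, all these variables satisfy $|u|\le\varepsilon^{10}/2$, and $Z(0)<\varepsilon^{10}$. The last condition follows from Hoeffding's inequality.

Suppose that $Z$ reached $\varepsilon^{10}$ at a first time $t_1\le T$, at a site $j$. On $\mathcal E$ we have $|\dot M_j^{\rm far}|\le2S$. At the preceding grid time we would then have $|u|=|M_j^{\rm far}|>\varepsilon^{10}/2$, a contradiction. So $Z(T)<\varepsilon^{10}$, and $[0,T]$ is controlled by Lemma 5. The two bounds of Theorem 1 are now (5) and (3), the latter averaged over the blocks. ∎

The threshold $\alpha=1$ is thus on the long range side as far as diverging lifetimes are concerned, and $\log N$ is not a universal lifetime there. Theorem 1 cannot extend to any $\alpha>1$. For those exponents $\sum_kJ_{jk}^2$ stays bounded away from zero, while a Taylor expansion gives, uniformly in $N$,

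$$\mathbb E\,p_j(t)^2=\mathbb E\,p_j(0)^2+\frac{t^2}2\sum_kJ_{jk}^2+O(t^3).$$

The same initial states therefore change in a bounded time.

Our results are lower bounds only. The exponent $26/25$ is unlikely to be optimal: the formal estimate $(\sum_kJ_{jk}^2)^{-1}$ of Rocha Filho and Bachelard (2019), evaluated at $\alpha=1$, suggests at least $(\log N)^2$ for stable states. The states of Theorem 2 are specially prepared, and the bound on their lifetime depends on the layer width. Neither theorem covers the oscillating state simulated by Turchi et al. (2010), whose lifetime remains known only numerically.
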